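# Exactness of Partial Integral Inequalities for $H_\infty$-Optimal Control of Partial Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Linear Partial Integral Inequalities (LPIs) proposed by Shivakumar, Das and Peet for $H_\infty$-optimal state feedback of linear Partial Differential Equations (PDEs). These conditions are known to be sufficient, and computations have suggested that they lose nothing. We determine their optimal value for every well-posed plant. With a margin that enforces internal stability, each LPI is either infeasible at every level or feasible at every level above the optimal closed-loop norm. For a stabilizable plant, the second case occurs exactly when a simpler inequality can be solved modulo compact operators. The same holds for the sum-of-squares relaxations, whose values then converge to the optimum. We verify the criterion for parabolic and retarded systems, and reduce it to one matrix inequality for strictly hyperbolic systems. Finally, we show that no hierarchy of semidefinite programs with semialgebraic data is exact for all well-posed plants.

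## I. Introduction

Processes involving diffusion, transport or delay are described by PDEs. A design method for such a process should guarantee two things: that its controller achieves the stated performance, and that no other controller does appreciably better. For Ordinary Differential Equations (ODEs), a single Linear Matrix Inequality (LMI) gives both guarantees. For PDEs, the two have been harder to combine.

One approach is to approximate an operator Riccati equation. This converges under suitable hypotheses on the approximation scheme [11], but a computation of fixed order does not by itself certify the closed loop.

A second approach rewrites the PDE as a Partial Integral Equation (PIE), whose parameters lie in the algebra of Partial Integral (PI) operators [2], [3]. Shivakumar, Das and Peet [1] showed that a PIE and its dual share their stability and gain properties. From this they derived two LPIs for $H_\infty$ state feedback [1, Cors. 14 and 15]. They proved that a solution bounds the closed-loop gain, and reported numerical evidence that the bound is tight. Later work treats other norms [4], [5], other notions of stability [6], and well-posedness [7]. The LPI tests in those papers are again sufficient conditions.

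The closest converse results concern stability of time-delay systems. Peet and Bliman [8] showed that polynomial Lyapunov–Krasovskii functionals suffice. Bajodek, Seuret and Gouaisbaut proved that the Bessel–Legendre LMIs become necessary at high order, and estimated that order [9]; see also [10]. These arguments approximate a Lyapunov functional of known form. We know of no converse theorem for the synthesis LPIs of [1].

Our goal is to decide when those LPIs are exact. We prove the following.

1. An LPI is feasible at level $\gamma$ if and only if some stabilizing feedback achieves a norm below $\gamma$ and an *essential LPI* is feasible (Thm. 12). The essential LPI involves neither $\gamma$ nor the regulated output, and it is only required to hold modulo compact operators.
2. Every coercive PI operator is a weighted sum of squares (Thm. 7). As a result, Thm. 12 also applies to the semidefinite programs (SDPs) used to solve LPIs.
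3. The essential LPI is feasible for parabolic systems with standard boundary conditions and for retarded systems. For strictly hyperbolic systems it is equivalent to an LMI on the boundary matrix (Thms. 14 and 15).
4. Exactness for all well-posed plants is false. It fails for these LPIs (Ex. 16), and for every SDP hierarchy whose data depend semialgebraically on the coefficients (Thm. 17).

## II. Notation

Let $X=\mathbb R^m\times L_2^n[0,1]$, and let $(V\mathbf x)(s)=\int_0^s\mathbf x(\theta)d\theta$. An element of $X$ is *polynomial* if its $L_2$ component is. A self-adjoint $\mathcal P$ is *coercive* if $\mathcal P\succeq\eta I$ for some $\eta>0$.

We write $\overline{\mathbb C}_+$ for the closed right half-plane and $\|\cdot\|_\infty$ for the supremum norm on it. A function on $\overline{\mathbb C}_+$ is *real holomorphic* if it is continuous, holomorphic in the interior, and real on the real axis. Operators are real, and are complexified when the Laplace variable $\lambda$ appears. Quadratic forms are then extended to Hermitian forms.

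## III. A State-Space Framework for the Synthesis Problem

**Definition 1.** A PI operator is a map of the form
$$
\mathcal P\begin{bmatrix}x\\ \mathbf x\end{bmatrix}(s)=\begin{bmatrix}Px+\int_0^1Q_1\mathbf x\\ Q_2(s)x+R_0(s)\mathbf x(s)+\int_0^sR_1(s,\theta)\mathbf x(\theta)d\theta+\int_s^1R_2(s,\theta)\mathbf x(\theta)d\theta\end{bmatrix}
$$
with polynomial parameters. We call $R_0$ its *multiplier*.

PI operators are closed under sums, products, adjoints and concatenation [3]. Each is a multiplication operator plus a compact operator. Testing on unit vectors that concentrate at a point gives three facts:

- $\mathcal P$ is compact if and only if $R_0=0$.
- If $\mathcal P\succeq\eta I$, then $R_0\succeq\eta I$ on $[0,1]$.
- If $\mathcal P$ is invertible, then so is $R_0(s)$ for every $s\in[0,1]$.

### A. The Control Problem

The plant is the PIE
$$
\partial_t(\mathcal Tx)=\mathcal Ax+\mathcal B_1w+\mathcal B_2u,\qquad z=\mathcal Cx+D_1w+D_2u, \tag{1}
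$$
where $x(t)\in X$, the signals $w,u,z$ are finite-dimensional, and all operators are PI. We assume the following throughout.

**(A1)** $\mathcal T=\operatorname{diag}(I,\pm V^{k_1},\dots,\pm V^{k_n})+\mathcal T_f$, where $k_i\ge0$ and $\mathcal T_f$ is a finite sum of operators $\phi\langle\psi,\cdot\rangle$ with $\phi,\psi$ polynomial.

**(A2)** $\mathcal T$ is injective, and $\mathcal A\mathcal T^{-1}$, with domain $\operatorname{ran}\mathcal T$, generates a $C_0$-semigroup on $X$.

Assumption (A1) is Taylor's formula, and it holds for the PIEs that [2], [3] construct from PDEs. Assumption (A2) is well-posedness in the sense of [7]. It implies that $\mathcal T^*$ is injective and that $\mu\mathcal T-\mathcal A$ is invertible for large $\mu$.

For a bounded gain $\mathcal K$, put $\mathcal A_{\mathcal K}=\mathcal A+\mathcal B_2\mathcal K$ and $\mathcal C_{\mathcal K}=\mathcal C+D_2\mathcal K$. We call $\mathcal K$ *stabilizing* if $\mathcal A_{\mathcal K}\mathcal T^{-1}$ generates an exponentially stable semigroup. The closed-loop $L_2$-gain is then $\|G_{\mathcal K}\|_\infty$, where
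$$G_{\mathcal K}(\lambda)=D_1+\mathcal C_{\mathcal K}(\lambda\mathcal T-\mathcal A_{\mathcal K})^{-1}\mathcal B_1 .$$
Let $\gamma_\star$ be the infimum of $\|G_{\mathcal K}\|_\infty$ over stabilizing gains, with $\gamma_\star=\infty$ if there are none.

We will also compare with dynamic controllers, through the closed-loop maps they produce.

**Definition 2.** A *response* is a real holomorphic pair $(x,u)$ of at most polynomial growth on $\overline{\mathbb C}_+$ such that $(\lambda\mathcal T-\mathcal A)x=\mathcal B_1+\mathcal B_2u$. Its transfer function is $G=D_1+\mathcal Cx+D_2u$.

### B. The LPIs

Let $g(s)=s(1-s)$. Let $\Sigma$ be the cone of finite sums of operators $\mathcal G^*\mathcal G$ and $\mathcal G^*g\,\mathcal G$, where $\mathcal G$ is PI with values in some $L_2^k$. Once the degree of the $\mathcal G$ is bounded, membership in $\Sigma$ is an SDP in their Gram matrices. This is the parameterization of [1], with the interval weight $g$ of [2].

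Fix a cone $\mathfrak C$, either $\Sigma$ or the cone of all positive semidefinite PI operators. We write $\mathcal W\sqsubseteq\mathcal W'$ if both are self-adjoint and $\mathcal W'-\mathcal W\in\mathfrak C$. We use the same symbol for their quadratic forms. Such inequalities may be added, and PI expressions may be substituted for their variables.

Fix also $\mathcal E\in\{\mathcal T^*,I\}$. Then $\mathcal T^*=\mathcal J^*\mathcal E$, with $\mathcal J=I$ in the first case and $\mathcal J=\mathcal T$ in the second. Put
$$\mathcal T_e=[\mathcal T\ \ 0],\qquad \mathcal A_e=[\mathcal A\ \ \mathcal B_2],\qquad \mathcal C_e=[\mathcal C\ \ D_2].$$
For $p\in X$ we always write $q=\mathcal Ep$. For a PI operator $\mathcal Y=\begin{bmatrix}\mathcal P\\ \mathcal Z\end{bmatrix}$, define
$$
\mathcal R_{\mathcal Y}=\mathcal T\mathcal P\mathcal E,\qquad \ell_{\mathcal Y}(v,p)=2\langle\mathcal A_e^*p+\mathcal C_e^*v,\mathcal Yq\rangle,\qquad a_{\mathcal Y}(p)=\ell_{\mathcal Y}(0,p).
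$$
Finally, let $\nu=|w|^2+|v|^2+\|q\|^2$.

**Definition 3.** LPI$(\gamma)$ is feasible if there exist a PI operator $\mathcal Y$ and $\epsilon>0$ such that $\mathcal R_{\mathcal Y}\sqsupseteq\epsilon\mathcal T\mathcal T^*$ and
$$
\ell_{\mathcal Y}(v,p)+2\langle p,\mathcal B_1w\rangle+2v^TD_1w-\gamma(|w|^2+|v|^2)\sqsubseteq-\epsilon\nu. \tag{2}
$$

The left side of (2) is the quadratic form of
$$
\begin{bmatrix}-\gamma I&D_1^T&\mathcal B_1^*\\ D_1&-\gamma I&(\mathcal C\mathcal P+D_2\mathcal Z)\mathcal E\\ \mathcal B_1&(\cdot)^*&(\mathcal A\mathcal P+\mathcal B_2\mathcal Z)\mathcal E+(\cdot)^*\end{bmatrix}.
$$
Thus $\mathcal E=\mathcal T^*$ gives [1, Cor. 14] and $\mathcal E=I$ gives [1, Cor. 15], each with a margin $\epsilon$. We return to the versions without margin in Cor. 13.

**Definition 4.** The *essential LPI* (E) is feasible if there exist a PI operator $\mathcal Y$ and a compact self-adjoint PI operator $\mathcal F$ such that $\mathcal R_{\mathcal Y}\sqsupseteq\mathcal T\mathcal T^*$ and
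$$
a_{\mathcal Y}(p)+|\mathcal B_1^*p|^2+\|q\|^2\sqsubseteq\langle q,\mathcal Fq\rangle. \tag{3}
$$

### C. A Three-Stage Approach

Section IV shows that a solution of LPI$(\gamma)$ gives a well-posed, stable closed loop. Section V supplies two facts about polynomial operators. Section VI builds a solution of LPI$(\gamma)$ from a solution of (E), which handles high frequencies, and a finite-rank term, which carries the performance. Sections VII and VIII then examine (E) itself.

## IV. Duality and Closed-Loop Stability

We need duality at the level of generators. The semigroup facts used below can be found in [12].

**Lemma 5.** Suppose $\mathcal M=\mu\mathcal T-\mathcal A_{\mathcal K}$ is invertible for some real $\mu$. On their natural domains, let
$$A=\mathcal A_{\mathcal K}\mathcal T^{-1},\qquad \tilde A=\mathcal T^{-1}\mathcal A_{\mathcal K},\qquad A_d=\mathcal A_{\mathcal K}^*(\mathcal T^*)^{-1}.$$
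Then $\tilde A=\mathcal M^{-1}A\mathcal M$ and $A_d=\tilde A^*$. In particular, if one of the three generates a $C_0$-semigroup, or an exponentially stable one, then all do.

*Proof.* Their resolvents at $\mu$ are $\mathcal T\mathcal M^{-1}$, $\mathcal M^{-1}\mathcal T$ and $(\mathcal M^{-1}\mathcal T)^*$. ∎

For stabilizing $\mathcal K$, the operator $\mathcal H(\lambda)=(\lambda\mathcal T-\mathcal A_{\mathcal K})^{-1}$ exists on $\overline{\mathbb C}_+$, and
$$
\mathcal H(\lambda)\mathcal T=(\lambda-\tilde A)^{-1},\qquad \mathcal H(\lambda)=\mathcal A_{\mathcal K}^{-1}\big(\lambda(\lambda-A)^{-1}-I\big). \tag{4}
$$
The first identity shows that $\mathcal H\mathcal T$ is bounded and tends strongly to zero as $|\lambda|\to\infty$ in $\overline{\mathbb C}_+$. The second shows that $\mathcal H=O(1+|\lambda|)$, and that $\mathcal H$ tends strongly to zero along the positive real axis.

**Lemma 6.** Suppose $\mathcal R_{\mathcal Y}=\mathcal R_{\mathcal Y}^*\succeq\epsilon\mathcal T\mathcal T^*$ and $a_{\mathcal Y}(p)\le-\epsilon\|q\|^2$ for some $\epsilon>0$. Then $\mathcal P$ is invertible and $\mathcal K=\mathcal Z\mathcal P^{-1}$ is stabilizing. If $\mathcal Y$ solves LPI$(\gamma)$, then $\|G_{\mathcal K}\|_\infty<\gamma$.

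*Proof.* Suppose $\mathcal E=\mathcal T^*$. Since $\mathcal T^*$ has dense range, $\mathcal P=\mathcal P^*\succeq\epsilon I$. The hypothesis reads $2\langle A_dq,\mathcal Pq\rangle\le-\epsilon\|q\|^2$. For large $\mu$, the operator $\mu\mathcal T^*-\mathcal A_{\mathcal K}^*$ is therefore injective. It is also a finite-rank perturbation of an invertible operator, so it is invertible. By the Lumer–Phillips theorem in the inner product $\langle\cdot,\mathcal P\cdot\rangle$, $A_d$ generates an exponentially stable semigroup. Now apply Lemma 5.

Suppose $\mathcal E=I$. For $\lambda\in\overline{\mathbb C}_+$, the operator $\mathcal S_\lambda=(\lambda\mathcal T-\mathcal A)\mathcal P-\mathcal B_2\mathcal Z$ has Hermitian part at least $\epsilon/2$. Hence $\|\mathcal S_\lambda^{-1}\|\le2/\epsilon$. Taking $\lambda$ large and real shows that $\mathcal P$ is Fredholm of index zero. It is injective because $\mathcal R_{\mathcal Y}$ is, so it is invertible.

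Thus $\mathcal H(\lambda)=\mathcal P\mathcal S_\lambda^{-1}$ is bounded on $\overline{\mathbb C}_+$. So are $(\lambda-A)^{-1}=\mathcal T\mathcal H(\lambda)$ and $\lambda(\lambda-A)^{-1}=I+\mathcal A_{\mathcal K}\mathcal H(\lambda)$. Therefore $A$ generates an exponentially stable analytic semigroup.

In both cases, if $\lambda\in\overline{\mathbb C}_+$ and $p=\mathcal H(\lambda)^*f$, then
$$
a_{\mathcal Y}(p)=2(\operatorname{Re}\lambda)\langle p,\mathcal R_{\mathcal Y}p\rangle-2\operatorname{Re}\langle f,\mathcal Pq\rangle\ge-2\operatorname{Re}\langle f,\mathcal Pq\rangle. \tag{5}
$$
Taking $f=\mathcal C_{\mathcal K}^*v$ gives $\ell_{\mathcal Y}(v,p)\ge0$. Then (2) yields $2\operatorname{Re}\langle v,G_{\mathcal K}(\lambda)w\rangle\le(\gamma-\epsilon)(|w|^2+|v|^2)$, which proves the bound. ∎

## V. Positivity and Polynomial Approximation

### A. A Positivstellensatz for PI Operators

The next proof uses the separation method of Helton and McCullough [13]. The work lies in identifying the representations of the PI algebra.

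**Theorem 7.** Every coercive PI operator belongs to $\Sigma$.

*Proof.* Let $\iota:X\to L_2^{m+n}$ be the isometric PI operator that regards vectors as constant functions. If $\mathcal P$ is coercive, so is $\mathcal P'=\iota\mathcal P\iota^*+I-\iota\iota^*$, and $\mathcal P=\iota^*\mathcal P'\iota$. We may therefore assume $m=0$.

Then $\mathcal P$ is a matrix over the algebra $\mathfrak A$ generated by $s$, $V$ and $e=V+V^*$. Here $e$ is the orthogonal projection onto the constants.

*Step 1: $I$ is an algebraic interior point of $\Sigma$.* Consider the operators $\mathcal G$ for which $cI-\mathcal G^*\mathcal G\in\Sigma$ for some $c$. They are closed under sums and products, and include constant matrices and $e$. They include $s$, since $1-s^2=(1-s)^2+2g$.

They also include $V$. Indeed, with $r=1-s$, a comparison of kernels gives $V^*V=rV+V^*r$, so
$$4r^2-V^*V=(2r-V)^*(2r-V).$$
Hence they include every matrix over $\mathfrak A$. For self-adjoint $\mathcal G$, we obtain $2\mathcal G+(c+1)I=(\mathcal G+I)^2+(cI-\mathcal G^2)\in\Sigma$.

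*Step 2: separation.* Suppose $\mathcal P\succeq\eta I$ with $\eta>0$, but $\mathcal P\notin\Sigma$. By Step 1 and the Hahn–Banach theorem, some linear functional $\varphi$ satisfies $\varphi\ge0$ on $\Sigma$, $\varphi(I)=1$ and $\varphi(\mathcal P)\le0$.

The GNS construction gives a unital $*$-representation $\pi$ with $\pi(g)\succeq0$, and a unit vector $\xi$ with $\langle\xi,\pi(\mathcal P)\xi\rangle\le0$. The operators in the representation are bounded, by Step 1. Using matrix units, we may regard $\pi$ as a representation of $\mathfrak A$ on a Hilbert space $H$, applied entrywise. We reach a contradiction by proving $\pi(\mathcal P)\succeq\eta I$.

*Step 3: the finite-rank part.* The span $\mathfrak F$ of the operators $s^ies^j$ is a $*$-ideal. Thus $H_1=\overline{\operatorname{span}}\,\pi(\mathfrak F)H$ reduces $\pi$. For polynomials $f,f'$ and $\mathcal G\in\mathfrak A$,
$$eff'e=\langle f,f'\rangle e,\qquad \mathcal G\circ f\circ e=(\mathcal Gf)\circ e .$$
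Hence $f\otimes h\mapsto\pi(f)h$ extends to a unitary map from $L_2\otimes\operatorname{ran}\pi(e)$ onto $H_1$, which intertwines $\mathcal G\otimes I$ with $\pi(\mathcal G)$. So $\pi(\mathcal P)\succeq\eta I$ on $H_1$.

*Step 4: the complement.* On $H_1^\perp$ we have $\pi(e)=0$, so $\pi(V)$ is skew-adjoint. The relation $sV-Vs=V^2$ implies $sV^j-V^js=jV^{j+1}$. Since $\pi(V)$ is normal,
$$j\|\pi(V)\|^{j+1}\le2\|\pi(s)\|\,\|\pi(V)\|^j\qquad\text{for all }j .$$
Thus $\pi(V)=0$ and $\pi(\mathcal P)=R_0(\pi(s))$. The spectrum of $\pi(s)$ lies in $[0,1]$ because $\pi(g)\succeq0$. The spectral theorem gives $\pi(\mathcal P)\succeq\eta I$. ∎

Consequently, for either cone, a coercive PI form is $\sqsupseteq0$. The inequality $2\langle\xi,\xi'\rangle\sqsubseteq\delta\|\xi\|^2+\delta^{-1}\|\xi'\|^2$ also holds, because the difference is a square. We use both facts freely.

### B. Polynomials Compatible with the Dynamics

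Define the closed subspace
$$\mathbb S=\{(x,u,y):\ \mathcal Ax+\mathcal B_2u=\mathcal Ty\}.$$

**Lemma 8.** Polynomial triples are dense in $\mathbb S$.

*Proof.* Fix $\mu$ with $\mathcal M=\mu\mathcal T-\mathcal A$ invertible. With $f=\mu x-y$, the defining equation becomes $\mathcal Mx=\mathcal B_2u+\mathcal Tf$. So $\mathbb S$ is continuously parameterized by $(u,f)$, and it suffices to approximate triples with $f$ polynomial.

For such a triple, $\mathcal Mx$ is polynomial. The multiplier of $\mathcal M$ is invertible on $[0,1]$, and its integral terms gain one derivative. By induction, $x\in X^k:=\mathbb R^m\times(H^k)^n$, where $k=\max k_i$.

Let $W=\mathbb R^m\times\prod_iH^{k_i}$. By (A1), $\mathcal T:X\to W$ is Fredholm. It is injective, so it is an isomorphism onto a closed subspace of finite codimension. Since $\mathcal A_e:X^k\times\mathbb R^{n_u}\to W$ is bounded, the preimage of $\operatorname{ran}\mathcal T$ is also closed and of finite codimension.

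A dense subspace meets such a subspace densely. Hence there are polynomial pairs $(x_j,u_j)\to(x,u)$ in this preimage, and $y_j=\mathcal T^{-1}\mathcal A_e(x_j,u_j)\to y$ in $X$. Finally, $(\mathcal T-\mathcal T_f)y_j$ is polynomial, and differentiating shows that $y_j$ is polynomial. ∎

## VI. Necessity of the Synthesis LPIs

### A. Finite-Rank Certificates

Let $b:\mathbb R^k\to X$ be linear. A *regular response to $b$* is a real holomorphic function $h=(x,u,y)$ on $\overline{\mathbb C}_+$ with three properties:

- its $k$ columns lie in the complexification of $\mathbb S$;
- $y=\lambda x-b$;
- $(\lambda+1)h$ has a limit as $|\lambda|\to\infty$.

Suppose $\mathcal K$ is stabilizing and the columns of $b$ lie in the dense subspace $D(\tilde A^2)$. Then
$$
x=(\lambda-\tilde A)^{-1}b,\qquad u=\mathcal Kx,\qquad y=(\lambda-\tilde A)^{-1}\tilde Ab \tag{6}
$$
is a regular response. Indeed, $\lambda x\to b$ and $\lambda y\to\tilde Ab$ by the remarks after (4).

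**Lemma 9.** Let $h$ be a regular response to $b$, and suppose $\|D+\mathcal Cx+D_2u\|_\infty<\gamma_1$ for a matrix $D$. For every $\delta>0$, there exist PI operators $\mathcal Y_f$ and $b_f$ such that $\mathcal R_{\mathcal Y_f}\sqsupseteq0$, $\|b_f-b\|<\delta$, and
$$
\ell_{\mathcal Y_f}(v,p)+2\langle\mathcal T^*p,b_fw\rangle+2v^TDw\sqsubseteq\gamma_1(|w|^2+|v|^2)+\delta\|\mathcal T^*p\|^2. \tag{7}
$$

*Proof.* As a function of $(\lambda-1)/(\lambda+1)$, the function $(\lambda+1)h$ is continuous on the closed unit disc and holomorphic inside. Its Fejér means therefore converge uniformly. By Lemma 8, we can make $\|(\lambda+1)(h_r-h)\|_\infty$ arbitrarily small with
$$h_r=(x_r,u_r,y_r)=\sum_{j=1}^N(\lambda+1)^{-j}h_j,$$
where the columns of each $h_j$ are polynomial elements of $\mathbb S$.

Choose a realization $h_r=(\Pi,\Pi_u,\Pi')(\lambda-F)^{-1}B$, in which $(\Pi,\Pi_u,\Pi')=[h_1\cdots h_N]$ and $F$ is a Hurwitz matrix. Put
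$$\Pi_e=\begin{bmatrix}\Pi\\ \Pi_u\end{bmatrix},\qquad b_f=\Pi B,\qquad \rho=\Pi'-\Pi F .$$
Then $\mathcal A_e\Pi_e=\mathcal T(\Pi F+\rho)$. Since $b_f=\lim\lambda x_r$ and $b=\lim\lambda x$, the difference $b_f-b$ is arbitrarily small. So is the supremum norm of
$$\rho(\lambda-F)^{-1}B=(y_r-y)-\lambda(x_r-x)+(b_f-b).$$
We may therefore arrange that $\|b_f-b\|<\delta$ and
$$\gamma_1^{-1}\|D+\mathcal C_e\Pi_e(\lambda-F)^{-1}B\|_\infty^2+\delta^{-1}\|\rho(\lambda-F)^{-1}B\|_\infty^2<\gamma_1 .$$

The strict bounded real lemma for ODEs now gives a matrix $S\succ0$ such that, for all $\zeta,w$,
$$
2\zeta^TS^{-1}(F\zeta+Bw)+\gamma_1^{-1}|\mathcal C_e\Pi_e\zeta+Dw|^2+\delta^{-1}\|\rho\zeta\|^2\le\gamma_1|w|^2. \tag{8}
$$
This is a matrix inequality, so it holds with $\sqsubseteq$.

Let $\mathcal Y_f=\Pi_eS\Pi^*\mathcal J^*$. Then $\mathcal R_{\mathcal Y_f}=\mathcal T\Pi S\Pi^*\mathcal T^*\in\Sigma$. With $\zeta=S\Pi^*\mathcal T^*p$, the left side of (7) equals
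$$2\zeta^TS^{-1}(F\zeta+Bw)+2\langle\mathcal T^*p,\rho\zeta\rangle+2v^T(\mathcal C_e\Pi_e\zeta+Dw).$$
Completing the square in the last two terms and using (8) proves (7). ∎

Our first use of Lemma 9 removes the compact term from (E).

**Lemma 10.** Suppose the plant is stabilizable and (E) is feasible. Then there is a PI operator $\mathcal Y_0$ with $\mathcal R_{\mathcal Y_0}\sqsupseteq\mathcal T\mathcal T^*$ and
$$
a_{\mathcal Y_0}(p)+|\mathcal B_1^*p|^2+\|q\|^2\sqsubseteq0. \tag{9}
$$

*Proof.* Let $(\mathcal Y,\mathcal F)$ solve (E), and fix a stabilizing gain. The operator $\mathcal F$ is compact, and $\mathcal JD(\tilde A^2)$ is dense. Hence there is a $b$, with finitely many columns in $D(\tilde A^2)$, such that $\mathcal F\preceq\frac14I+\mathcal Jbb^*\mathcal J^*$.

Apply Lemma 9 to (6), with $D=0$ and a sufficiently large $\gamma_1$ that does not depend on $\delta$. Substituting $v=0$ and $w=\gamma_1^{-1}b_f^*\mathcal T^*p$ in (7) gives
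$$\gamma_1a_{\mathcal Y_f}(p)\sqsubseteq-|b_f^*\mathcal J^*q|^2+\gamma_1\delta\|\mathcal J^*q\|^2 .$$
For small $\delta$, the PI operator $\frac12I-\mathcal F+\mathcal Jb_fb_f^*\mathcal J^*-\gamma_1\delta\mathcal J\mathcal J^*$ is coercive. Adding the last inequality to (3) therefore shows that $\mathcal Y_0=2(\mathcal Y+\gamma_1\mathcal Y_f)$ satisfies (9). ∎

### B. A High-Frequency Certificate

Fix $\mathcal Y_0=\begin{bmatrix}\mathcal P_0\\ \mathcal Z_0\end{bmatrix}$ as in Lemma 10. By Lemma 6, $\mathcal K_0=\mathcal Z_0\mathcal P_0^{-1}$ is stabilizing. For the rest of this section, $\mathcal A_0$, $\mathcal C_0$, $\tilde A$ and $\mathcal H$ refer to this gain.

Combining (5) and (9) gives $|\mathcal B_1^*\mathcal H(\lambda)^*f|^2\le2\|\mathcal P_0^*f\|\|q\|-\|q\|^2\le\|\mathcal P_0^*f\|^2$. Hence
$$
\|\mathcal H\mathcal B_1\|_\infty\le\|\mathcal P_0\|. \tag{10}
$$

The next lemma shows that $\mathcal B_1$ can be replaced by an operator of the form $\mathcal Tb$ at arbitrarily small cost.

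**Lemma 11.** For every $\delta>0$, there exist PI operators $\mathcal Y_h$ and $b$ such that $\mathcal R_{\mathcal Y_h}\sqsupseteq0$,
$$
\ell_{\mathcal Y_h}(v,p)+2\langle p,(\mathcal B_1-\mathcal Tb)w\rangle\sqsubseteq\delta\nu, \tag{11}
$$
and $\|\mathcal C_0\mathcal H(\mathcal B_1-\mathcal Tb)\|_\infty<\delta$.

*Proof. Step 1: a finite-rank filter.* We construct PI operators $\mathcal N_e=\begin{bmatrix}\mathcal N\\ \mathcal N_u\end{bmatrix}$ and $\mathcal N'$ on $X$ such that $\mathcal A_e\mathcal N_e=\mathcal T\mathcal N'$ and the three quantities
$$
\|\mathcal N\mathcal A_0-\mathcal N'\mathcal T\|,\qquad \|\mathcal C_0-\mathcal C_e\mathcal N_e\mathcal T\|,\qquad \|\mathcal C_0\mathcal H(I-\mathcal T\mathcal N)\mathcal B_1\|_\infty \tag{12}
$$
are as small as we wish.

For $\mu>0$, let $\mathcal L=\mu\mathcal H(\mu)\mathcal T=\mu(\mu-\tilde A)^{-1}$. Then
$$\mathcal H(\mu)\mathcal A_0=\mathcal L-I,\qquad \mathcal A_0\mathcal L=\mu\mathcal T(\mathcal L-I).$$
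As $\mu\to\infty$, $\mathcal L^*\to I$ strongly. Since $\mathcal C_0$ has finite rank, we can fix $\mu$ so that $\|\mathcal C_0(I-\mathcal L^2)\|$ is small.

Next we use Arveson's construction of a quasicentral approximate unit [14]. Let $\mathcal U_j$ be finite-rank orthogonal projections increasing to $I$. The commutators $\mathcal U_j\mathcal L-\mathcal L\mathcal U_j$ are bounded, compact, and strongly convergent to zero. They therefore converge weakly to zero in the Banach space of compact operators. By Mazur's lemma, some convex combination $\mathcal U$ of the $\mathcal U_j$ with large $j$ makes all of
$$\|\mathcal U\mathcal L-\mathcal L\mathcal U\|,\qquad \|\mathcal C_0\mathcal L(I-\mathcal U)\|,\qquad \|(I-\mathcal U)\mathcal H(\mu)\mathcal B_1\|$$
arbitrarily small.

Define
$$\mathcal N=\mu\mathcal L\,\mathcal U\mathcal H(\mu),\qquad \mathcal N_u=\mathcal K_0\mathcal N,\qquad \mathcal N'=\mu^2(\mathcal L-I)\,\mathcal U\mathcal H(\mu).$$
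This triple has finite rank and takes values in $\mathbb S$. The first two operators in (12) equal $\mu^2(\mathcal U\mathcal L-\mathcal L\mathcal U)$ and $\mathcal C_0(I-\mathcal L\,\mathcal U\mathcal L)$, so both are small.

For the third, recall that $\mathcal H\mathcal T$ is bounded. Replacing $\mathcal U$ by $I$ thus causes only a small error. The resolvent identity $\mathcal H(\lambda)\mathcal T\mathcal H(\mu)=\mathcal H(\mu)\mathcal T\mathcal H(\lambda)$ turns the resulting expression into $\mathcal C_0(I-\mathcal L^2)\mathcal H(\lambda)\mathcal B_1$. This is small by (10).

Finally, by Lemma 8, we can approximate the triple in norm by a finite-rank PI operator with values in $\mathbb S$. The quantities in (12) remain small.

*Step 2: congruence.* Put $\Phi=I-\mathcal T\mathcal N$ and $\Phi_e=I-\mathcal N_e\mathcal T_e$. Then
$$\mathcal T_e\Phi_e=\Phi\mathcal T_e,\qquad \mathcal A_e\Phi_e=\Phi\mathcal A_e+\mathcal T(\mathcal N\mathcal A_e-\mathcal N'\mathcal T_e).$$
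Define
$$\mathcal Y_h=\delta^{-1}\Phi_e\mathcal Y_0(I-\mathcal E\mathcal N^*\mathcal J^*),\qquad b=\mathcal N\mathcal B_1 .$$
We have $\delta\mathcal Y_h\mathcal E=\Phi_e\mathcal Y_0\mathcal E\Phi^*$. Hence $\delta\mathcal R_{\mathcal Y_h}=\Phi\mathcal R_{\mathcal Y_0}\Phi^*\sqsupseteq0$.

The operators $\Delta_1=(\mathcal N\mathcal A_e-\mathcal N'\mathcal T_e)\mathcal Y_0$ and $\Delta_2=\mathcal C_e\Phi_e\mathcal Y_0$ are PI. They equal the first two operators in (12) multiplied on the right by $\mathcal P_0$, so they are small. With $p'=\Phi^*p$, (9) gives
$$
\begin{aligned}\delta\,\ell_{\mathcal Y_h}(v,p)&=a_{\mathcal Y_0}(p')+2\langle\Delta_1^*\mathcal J^*q+\Delta_2^*v,\mathcal Ep'\rangle\\ &\sqsubseteq-|\mathcal B_1^*p'|^2+\|\Delta_1^*\mathcal J^*q+\Delta_2^*v\|^2 .\end{aligned}
$$
Also, since $\mathcal B_1-\mathcal Tb=\Phi\mathcal B_1$,
$$2\langle p,(\mathcal B_1-\mathcal Tb)w\rangle\sqsubseteq\delta^{-1}|\mathcal B_1^*p'|^2+\delta|w|^2 .$$
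For sufficiently small $\Delta_1,\Delta_2$, these two inequalities and Thm. 7 give (11). The last assertion of the lemma is the third bound in (12). ∎

### C. The Exactness Theorem

**Theorem 12.** Assume (A1) and (A2), fix $\mathcal E$ and $\mathfrak C$, and let $\gamma>0$. The following statements are equivalent.

a) LPI$(\gamma)$ is feasible.

b) (E) is feasible and $\gamma>\gamma_\star$.

c) (E) is feasible, the plant is stabilizable, $\|D_1\|<\gamma$, and some response has $\|G\|_\infty<\gamma$.

*Proof.* Suppose a) holds. Lemma 6 gives $\gamma>\gamma_\star$. Substituting $v=0$ and $w=\gamma^{-1}\mathcal B_1^*p$ in (2) shows that a positive multiple of $\mathcal Y$ solves (E) with $\mathcal F=0$. This proves b).

Suppose b) holds, and choose a stabilizing $\mathcal K$ with $\|G_{\mathcal K}\|_\infty<\gamma$. By (4), its closed-loop maps form a response, and $G_{\mathcal K}(\lambda)\to D_1$ as $\lambda\to+\infty$. This proves c).

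Suppose c) holds, with response $(x,u)$. Choose $\gamma_1<\gamma$ larger than both $\|D_1\|$ and $\|G\|_\infty$. Take $\mathcal Y_0$ from Lemma 10.

*Step 1: rolling off the control.* Define
$$G_1=D_1+\mathcal C_0\mathcal H\mathcal B_1,\qquad G_2=D_2+\mathcal C_0\mathcal H\mathcal B_2,\qquad Q=u-\mathcal K_0x .$$
Then $G=G_1+G_2Q$, and $Q=O((1+|\lambda|)^k)$ for some integer $k\ge0$. By Lemma 11, $G_1-D_1$ is a uniform limit of functions $\mathcal C_0\mathcal H\mathcal Tb$. It is therefore bounded and vanishes at infinity.

We use a filter with slow roll-off, a familiar device in $H_\infty$ theory (cf. [15]):
$$f(\lambda)=\frac1N\sum_{j=1}^N(1+\lambda/\kappa^j)^{-(k+4)} .$$
Each term has modulus at most $1$ on $\overline{\mathbb C}_+$. For any $\lambda$, at most one index $j$ satisfies $\kappa^{-1/2}<|\lambda|/\kappa^j\le\kappa^{1/2}$. As $\kappa\to\infty$, every other term is within $o(1)$ of $0$ or $1$, uniformly in $\lambda$. Hence
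$$|f|+|1-f|\le1+2/N+o(1).$$
Moreover, $f\to1$ uniformly on bounded sets. Now
$$G_1+G_2fQ=fG+(1-f)D_1+(1-f)(G_1-D_1).$$
Choosing first $N$ and then $\kappa$ large, we obtain $\|G_1+G_2fQ\|_\infty<\gamma_1$ and $fQ=O(|\lambda|^{-4})$.

*Step 2: a regular response.* For small $\delta>0$, take $\mathcal Y_h$ and $b$ from Lemma 11. Choose $b'$ with columns in $D(\tilde A^2)$ and $\|b'-b\|<\delta$. Put
$$x'=\mathcal H(\mathcal Tb'+\mathcal B_2fQ),\qquad u'=\mathcal K_0x'+fQ,\qquad y'=\lambda x'-b' .$$
This is a regular response to $b'$, by (6) and because $\mathcal H\mathcal B_2fQ=O(|\lambda|^{-3})$. Its output is
$$D_1+\mathcal Cx'+D_2u'=D_1+\mathcal C_0\mathcal H\mathcal Tb'+G_2fQ .$$
This differs from $G_1+G_2fQ$ by $O(\delta)$, so its norm is below $\gamma_1$ for small $\delta$. Lemma 9 with $D=D_1$ now gives $\mathcal Y_f$ and $b_f$, with $\|b_f-b\|<2\delta$.

*Step 3: adding the certificates.* Add (7) and (11), and recall that $\mathcal T^*p=\mathcal J^*q$. This gives
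$$\ell_{\mathcal Y_h+\mathcal Y_f}(v,p)+2\langle p,\mathcal B_1w\rangle+2v^TD_1w\sqsubseteq\gamma_1(|w|^2+|v|^2)+c_1\delta\nu,$$
where $c_1$ depends only on $\|\mathcal J\|$. By (9), there is also a constant $c_0$ such that
$$\ell_{\mathcal Y_0}(v,p)\sqsubseteq-\tfrac12\|q\|^2+c_0|v|^2 .$$
Choose $\theta>0$ with $c_0\theta<\gamma-\gamma_1$. Then choose $\delta$ small enough that also $c_1\delta<\min\{\theta/2,\ \gamma-\gamma_1-c_0\theta\}$. The operator
$$\mathcal Y=\mathcal Y_h+\mathcal Y_f+\theta\mathcal Y_0$$
satisfies $\mathcal R_{\mathcal Y}\sqsupseteq\theta\mathcal T\mathcal T^*$, and it satisfies (2) for some $\epsilon\in(0,\theta]$. This proves a). ∎

**Corollary 13.**

a) The infimum of $\gamma$ in LPI$(\gamma)$ is $\gamma_\star$ if (E) is feasible, and $\infty$ otherwise.

b) Let $\gamma_d$ be the value of the SDP obtained by taking $\mathfrak C=\Sigma$ and bounding all degrees by $d$. If (E) is feasible in $\Sigma$, then $\gamma_d\downarrow\gamma_\star$. In particular, this holds whenever some $\gamma_d$ is finite.

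c) If the plant is stabilizable and (E) is feasible, the infimum remains $\gamma_\star$ when $\epsilon=0$ is allowed. Hence it is also the infimum in [1, Cor. 14] for $\mathcal E=\mathcal T^*$, and in [1, Cor. 15] for $\mathcal E=I$.

*Proof.* Part a) is Thm. 12. Part b) follows because every certificate has finite degree.

For c), the constraints are affine in $(\mathcal Y,\gamma,\epsilon)$. A proper convex combination of a solution without margin and a solution with margin has a positive margin. So the two infima agree. By Lemma 6 and Thm. 7, the feasible sets in [1] lie between those with and without margin. ∎

With no control input, Cor. 13 gives converses to the dual gain tests of [1, Thms. 11 and 12]. The dual PIE satisfies (A1) because $V^*=e-V$, and it satisfies (A2) by Lemma 5. Applying Cor. 13 to the dual PIE gives converses to the primal tests.

**Remark 1 (Inputs at the boundary).** In [1], a boundary input $u$ is made part of the state, and $\dot u$ becomes the control. The map $(x,u)\mapsto((u,x),\lambda u)$ sends responses of the original plant to responses of the augmented plant, and it preserves $G$. Suppose the augmented plant meets the other conditions in Thm. 12c). Then the LPI reaches every level above $\|D_1\|$ that a response of the original plant improves on. The integrator therefore costs nothing.

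## VII. Verification of the Essential LPI

Below, the PDE state is $(x_0,\mathbf v)$ with $x_0\in\mathbb R^m$. We keep (A2), which is classical for these systems. The signs chosen for the PIE state do not affect feasibility.

### A. Parabolic Systems

Consider an ODE coupled to
$$\partial_t\mathbf v=-(-1)^kA_{2k}(s)\partial_s^{2k}\mathbf v+\cdots,\qquad A_{2k}+A_{2k}^T\succ0\ \text{ on }[0,1],$$
where $k\ge1$. The dots stand for arbitrary lower-order, boundary, integral, ODE and input terms with polynomial coefficients.

The boundary conditions are $\mathbf v-h(s)x_0\in D_0$, where $h$ is a polynomial matrix of degree less than $2k$. We assume that $(-1)^k\partial_s^{2k}:D_0\to L_2^n$ has a PI inverse $\mathcal T_0$. We also assume that on $D_0$,
$$
(-1)^k\langle\partial_s^{2k}\mathbf v,\mathbf v'\rangle=\langle\partial_s^k\mathbf v,\partial_s^k\mathbf v'\rangle+\beta(\mathbf v)^TH\beta(\mathbf v'), \tag{13}
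$$
where $\beta$ collects boundary values and $H\succeq0$. This covers Dirichlet, mixed and dissipative Robin conditions, including boundary actuation through $x_0$.

**Theorem 14.** For these systems, (E) is feasible with $\mathcal E=I$ and $\mathfrak C=\Sigma$. Hence $\gamma_d\downarrow\gamma_\star$.

*Proof.* Take the PIE state $(x_0,(-1)^k\partial_s^{2k}\mathbf v)$. Then
$$\mathcal T=\mathcal S\operatorname{diag}(I,\mathcal T_0),\qquad \mathcal S=\begin{bmatrix}I&0\\ h&I\end{bmatrix},$$
and (13) gives $\mathcal T_0\in\Sigma$. Let $\mathcal P=c\mathcal S^*+\mathcal T^*$ and $\mathcal Z=0$. Then
$$\mathcal R_{\mathcal Y}-\mathcal T\mathcal T^*=c\mathcal S\operatorname{diag}(I,\mathcal T_0)\mathcal S^*\in\Sigma .$$
The left side of (3) has multiplier $I-c(A_{2k}+A_{2k}^T)$, which is negative definite for large $c$. It is therefore a compact form minus a coercive form. Thm. 7 gives (3). ∎

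This includes the reaction–diffusion and heat equation synthesis examples of [1].

**Remark 2.** The choice of $\mathcal E$ matters. For the Dirichlet heat equation with $\mathcal B_1=1$, the dual test [1, Thm. 11b] requires $\mathcal T\mathcal P+\mathcal P\mathcal T+\gamma^{-1}\mathcal B_1\mathcal B_1^*\preceq0$ with $\mathcal P\succeq0$. Integrating along $e^{t\mathcal T}$ in the sine basis gives
$$\gamma\langle p,\mathcal Pp\rangle\ge\sum_{j,k\ \mathrm{odd}}\frac{8jk}{j^2+k^2}\,p_jp_k .$$
The right side is unbounded on the unit ball, because the entries with $j,k\in[N,2N]$ are at least $16/5$. So this test is infeasible for every $\gamma$. The finite value reported for it in [1, Table II, Ex. A.1] thus does not come from an exact solution, and does not conflict with Cor. 13.

### B. Hyperbolic and Retarded Systems

Consider an ODE coupled to
$$
\partial_t\mathbf v=-\Lambda(s)\partial_s\mathbf v+\Theta(s)\mathbf v+\cdots,\qquad \mathbf v_{\rm in}=K\mathbf v_{\rm out}+K_xx_0. \tag{14}
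$$
Here $\Lambda=\operatorname{diag}(\Lambda_i)$ and $\Theta$ are polynomial, no $\Lambda_i$ vanishes on $[0,1]$, and $I-K$ is invertible. The subscripts "in" and "out" denote the value of each component at its inflow and outflow end. The dots, and the right side of the ODE, may contain $x_0$, $\mathbf v_{\rm out}$, inputs, and partial integrals of $\mathbf v$, all with polynomial coefficients.

Let $\Omega=\operatorname{diag}\big(\exp\int_0^1\Theta_{ii}/|\Lambda_i|\big)$. The relevant condition is
$$
K\Omega\Delta\Omega K^T\prec\Delta\quad\text{for some diagonal }\Delta\succ0. \tag{15}
$$
This is the dissipative boundary condition of Coron, Bastin and d'Andréa-Novel [16], applied to $K\Omega$. The fact that only the diagonal of $\Theta$ enters parallels the spectral result of [17].

**Theorem 15.** Let $\mathcal E=\mathcal T^*$.

a) Suppose that for each $i\ne j$, either $\Lambda_i\ne\Lambda_j$ throughout $[0,1]$ or $\Theta_{ij}=\Theta_{ji}=0$. If (15) holds, then (E) is feasible in $\Sigma$, and hence $\gamma_d\downarrow\gamma_\star$.

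b) Suppose the speeds are distinct throughout $[0,1]$. If (E) is feasible in either cone, then (15) holds.

Retarded systems with finitely many discrete and polynomially distributed delays have $K=0$ and $\Theta=0$, so a) always applies to them.

*Proof.* Let $\sigma=\operatorname{diag}(\operatorname{sign}\Lambda_i)$, and take the PIE state $(x_0,\sigma\partial_s\mathbf v)$. Write $p=(p_0,\mathbf p)$, $q=\mathcal T^*p=(q_0,\mathbf q)$ and $\beta=\mathbf q_{\rm in}$. Integration by parts gives
$$\sigma\mathbf q'=-\mathbf p,\qquad \mathbf q_{\rm out}=K^T\beta,\qquad q_0=p_0+K_x^T\beta .$$
Every $q$ with $\mathbf q\in H^1$ and $\mathbf q_{\rm out}=K^T\mathbf q_{\rm in}$ arises in this way. The map $p\mapsto(\beta,q)$ is PI. For polynomial $\phi$, another integration by parts writes $\langle\phi,p\rangle$ as a PI functional of $(\beta,q)$. This applies in particular to $\mathcal B_1^*p$ and $\mathcal B_2^*p$.

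We write $\equiv$ for equality modulo forms $\langle q,\mathcal F_1q\rangle+2\beta^T\mathcal F_2q$, where $\mathcal F_1,\mathcal F_2$ are compact PI operators. Let $\mathcal P$ be self-adjoint, with multiplier $M$ and kernels $R_1,R_2$. The jump $S(s)=R_1(s,s)-R_2(s,s)$ is then skew-symmetric.

We have $\mathcal A=\operatorname{diag}(0,-|\Lambda|)+\mathcal G\mathcal T+\mathcal G_b\tau$. Here $\mathcal G$ has multiplier $\Theta$, the finite-rank operator $\tau$ returns $\mathbf v_{\rm out}$, and $\mathcal G_b$ has polynomial columns. Hence
$$a_{\mathcal Y}(p)\equiv2\langle\Lambda\mathbf q',M\mathbf q+\psi\rangle+2\langle\mathbf q,\Theta M\mathbf q\rangle,$$
where $M\mathbf q+\psi$ is the $L_2$ component of $\mathcal Pq$. The derivative $\psi'$ equals $S\mathbf q$ plus a compact PI function of $q$. Integrating the term in $\psi$ by parts gives
$$
a_{\mathcal Y}(p)\equiv2\langle\mathbf q',\Lambda M\mathbf q\rangle+\langle\mathbf q,(\Theta M+M\Theta^T-\Lambda S+S\Lambda)\mathbf q\rangle. \tag{16}
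$$
If $M$ is diagonal and $W=|\Lambda|M$, this becomes
$$
a_{\mathcal Y}(p)\equiv\beta^T(KW_{\rm out}K^T-W_{\rm in})\beta+\langle\mathbf q,\Xi\mathbf q\rangle, \tag{17}
$$
where
$$\Xi=-\sigma W'+\Theta M+M\Theta^T-\Lambda S+S\Lambda,\qquad \Xi_{ii}=-\sigma_iW_i'+2\Theta_{ii}W_i/|\Lambda_i| .$$

*Proof of a).* For small $\kappa>0$, solve $\sigma_iW_i'=(2\Theta_{ii}/|\Lambda_i|+\kappa)W_i$ with $W_{\rm in}=\Delta$. Then $W_{\rm out}=e^\kappa\Omega\Delta\Omega$, so the boundary matrix in (17) is negative definite. Choose
$$S_{ij}=\frac{\Theta_{ij}M_j+M_i\Theta_{ji}}{\Lambda_i-\Lambda_j}$$
for pairs with distinct speeds, and $S_{ij}=0$ otherwise. This gives $\Xi=-\kappa W\prec0$. Both strict inequalities survive polynomial approximation of $M$ in $C^1$ and of $S$ in $C^0$.

Let $\mathcal P$ be $\operatorname{diag}(I,M)$ plus the self-adjoint integral operator with $R_1(s,\theta)=\frac12S(s)(1-s+\theta)^N$. Its jump is $S$. The integral term tends to zero in norm as $N\to\infty$, so $\mathcal P$ is coercive for large $N$. Take $\mathcal Z=0$ and multiply $\mathcal P$ by a large constant.

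Then $\mathcal P-I$ is coercive, so $\mathcal R_{\mathcal Y}\sqsupseteq\mathcal T\mathcal T^*$. Regard the left side of (3) as a PI form in independent variables $(\beta,q)$. It has a negative definite $\beta$-block and a negative definite multiplier. After completing the square in $\beta$, we can choose a compact $\mathcal F$ so that $\langle q,\mathcal Fq\rangle$ minus this form is coercive. Thm. 7 and the substitution $p\mapsto(\beta,q)$ give (3).

*Proof of b).* A solution of (E) has $\mathcal P\succeq I$, so $M\succeq I$. Test (3) with $q_0=0$ and $\mathbf q=e^{i\omega s}\phi(s)$, where $\phi\in C_c^\infty((0,1);\mathbb C^n)$. By (16),
$$a_{\mathcal Y}(p)=2\omega\operatorname{Im}\int_0^1\phi^*\Lambda M\phi+O(1).$$
This must be bounded above as $\omega\to\pm\infty$. So $\Lambda M$ is symmetric, and $M$ is diagonal because the speeds are distinct.

These test functions converge weakly to zero, so (17) and (3) give $\Xi\preceq-I$. Integrating the diagonal entries yields $\Omega W_{\rm in}\Omega\preceq\theta W_{\rm out}$ for some $\theta<1$.

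Next, test (3) with $q_0=0$, fixed boundary values $\beta$ and $K^T\beta$, and $\|\mathbf q\|\to0$. This gives $KW_{\rm out}K^T\preceq W_{\rm in}$. Hence (15) holds with $\Delta=W_{\rm in}$. ∎

**Example 16.** Consider the system with no control input
$$\partial_t\mathbf v_1=-\partial_s\mathbf v_1+w,\qquad \partial_t\mathbf v_2=-2\partial_s\mathbf v_2,\qquad z=\int_0^1\mathbf v_1,$$
$$\mathbf v_1(t,0)=\mathbf v_2(t,0)=-\tfrac12\mathbf v_1(t,1)-\mathbf v_2(t,1).$$
For $w=0$, the inflow value satisfies $y(t)=-y(t-\frac12)-\frac12y(t-1)$. The roots of $r^2+r+\frac12$ have modulus $2^{-1/2}$. So the system is exponentially stable, and $\gamma_\star<\infty$.

However, $K$ has the eigenvalue $-\frac32$, so (15) fails. Thus LPI$(\gamma)$ with $\mathcal E=\mathcal T^*$ is infeasible for every $\gamma$. So is the LPI with $\mathcal E=I$. By the proof of Lemma 6, a solution would make the semigroup analytic, whereas the generator has infinitely many eigenvalues on a vertical line.

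## VIII. Limits of Semidefinite Hierarchies

One might hope to avoid (E) by using a richer family of certificates. The following result rules this out. It combines the classical sensitivity of difference equations to their delays [18, Ch. 9] with a non-algebraicity argument of the kind Kozyakin used for switched systems [19].

For $\alpha,c>0$, consider the plant
$$
\begin{aligned}&\dot x_0=-x_0+w,\qquad \partial_t\mathbf v_1=-(1+\alpha s)\partial_s\mathbf v_1,\qquad \partial_t\mathbf v_2=-c\,\partial_s\mathbf v_2,\\ &\mathbf v_1(t,0)=\mathbf v_2(t,0)=x_0+2\mathbf v_1(t,1)-2\mathbf v_2(t,1),\qquad z=\int_0^1\mathbf v_2 .\end{aligned} \tag{18}
$$
It is of the form (14) with $K^2=0$. It satisfies (A1) and (A2), and its PIE parameters are affine in $(\alpha,c)$. Let
$$\Gamma=\{(\alpha,c):\ c=\alpha/\log(1+\alpha)\}.$$

**Theorem 17.** On $\Gamma$, the plant (18) is exponentially stable with $L_2$-gain $1$. Off $\Gamma$, its gain is infinite. Every semialgebraic subset of $\Gamma$ is finite.

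Consequently, consider any sequence of SDPs whose data are semialgebraic in $(\alpha,c)$, and whose feasibility implies that (18) has finite gain. For all but countably many points of $\Gamma$, every SDP in the sequence is infeasible.

*Proof.* The travel times are $\tau_1=\log(1+\alpha)/\alpha$ and $\tau_2=1/c$. The transfer function is
$$G(\lambda)=\frac{1-e^{-\lambda\tau_2}}{\lambda\tau_2(\lambda+1)\chi(\lambda)},\qquad \chi(\lambda)=1-2e^{-\lambda\tau_1}+2e^{-\lambda\tau_2}.$$
On $\Gamma$ we have $\tau_1=\tau_2$. The two outflow values then agree for $t>\tau_1$, which gives exponential stability. Also $\chi=1$, so $\|G\|_\infty=G(0)=1$.

Suppose $\tau_1\ne\tau_2$. We show that $\chi$ has a zero in the open right half-plane.

If $\tau_1/\tau_2$ is rational, then $\chi$ is a polynomial in $e^{-\lambda h}$ for some $h>0$. Its constant term is $1$ and its leading coefficient is $\pm2$. So it has a nonzero root of modulus less than one, as required.

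If the ratio is irrational, choose $\xi>0$ so small that $1$, $2e^{-\xi\tau_1}$ and $2e^{-\xi\tau_2}$ are the sides of a triangle. Then there are unimodular $\zeta_1,\zeta_2$ for which $1-2\zeta_1e^{-\lambda\tau_1}+2\zeta_2e^{-\lambda\tau_2}$ vanishes at $\lambda=\xi$. By Kronecker's theorem, this function is a locally uniform limit of vertical translates of $\chi$. Hurwitz's theorem gives the required zero.

The numerator of $G$ has no zeros in the open right half-plane. So $G$ has a pole there, and the gain is infinite.

An infinite semialgebraic subset of $\Gamma$ would project onto a set containing an interval. Then $\log(1+\alpha)$ would be an algebraic function on that interval, which it is not. Finally, by the Tarski–Seidenberg theorem, the parameters for which a given SDP is feasible form a semialgebraic set. By hypothesis this set lies in $\Gamma$, so it is finite. ∎

## IX. Conclusions

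We have characterized feasibility of the $H_\infty$ synthesis LPIs of [1]. With a stability margin, their value is either the true optimum or infinity, and the essential LPI decides which. The same alternative holds for their sum-of-squares relaxations. The optimum is reached for parabolic systems with standard boundary conditions, for retarded systems, and for strictly hyperbolic systems precisely under (15). Theorem 17 shows that some restriction of this kind is unavoidable for any hierarchy with semialgebraic data.

Two questions remain. The proofs give no bound on the degree needed for a prescribed accuracy. We have also not made (E) explicit for dispersive equations or beam models.
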